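# The exactly solvable extended Duffing–van der Pol equations with variable coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all cubic-quintic Duffing–van der Pol equations with analytic coefficients whose general solution can be expressed by quadratures and elliptic functions. They form four classes: the known factorizable family, two classes solved by the roots of a quartic, and a degenerate Painlevé–Gambier family solved by Weierstrass functions. No ansatz is imposed and all resonant cases are included. We also find every value of the leading coefficients for which the general solution can be a classical function. Explicit solutions and the full list of constant-coefficient cases are given.

## I. Introduction

Exact solutions of nonlinear oscillators are usually found by imposing some structure, such as a factorization or a linearizing transformation. This gives sufficient conditions on the coefficients, but leaves open whether other solvable equations exist. We settle this question for the extended Duffing–van der Pol (DVDP) equation

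$$\ddot x+[A(t)x^2+B(t)]\dot x+C(t)x+D(t)x^3+E(t)x^5=0,\qquad AE\neq0, \tag{1.1}$$

with analytic coefficients. We write $\kappa=E/A^2$ and $S=\dot A+AB$.

Integrable cases with constant coefficients were obtained in [2] by the Prelle–Singer method, and Darboux first integrals were studied in [3]. Demina [4] classified the autonomous polynomial Liénard equations with a Liouvillian first integral, apart from those that are resonant at infinity. For variable coefficients, Sinelshchikov [5] found first integrals and nonlocal parametric solutions through Sundman transformations.

Cornejo-Pérez, Albares and Negro [1] solved (1.1) explicitly when $\kappa=1/16$ and $D=S/4$, by factorization and by reduction to the canonical equation PXXIV. The factorization method has since been applied to other non-autonomous oscillators [6]. These works do not give necessary conditions for (1.1) to have an explicit general solution.

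We prove the following result. The precise definitions are in Section II.

**Theorem.** *The general solution of (1.1) is expressible by quadratures and elliptic functions if and only if one of the following holds, possibly after a scale transformation $x=\lambda(t)X(\varphi(t))$.*

(a) *$E=A^2/16$ and $D=S/4$.*

(b) *The equation is $\ddot x+10x^2\dot x+8x^5=0$.*

(c) *The equation is $\ddot x+(15x^2-3)\dot x+2x-20x^3+18x^5=0$.*

(d) *The equation is*

$$\ddot x+(6x^2-q)\dot x-\tfrac34(2\dot q+q^2)x+6qx^3-9x^5=0, \tag{1.2}$$

*where $p=(\dot q+q^2)/12$ satisfies $\dddot p=12p\dot p$.*

*If the general solution is only required to be classical, then (a) or (d) holds, or else*

$$\kappa=\kappa_k:=\frac{k(3k-2)}{4(3k-1)^2},\qquad k=2,3,\dots \tag{1.3}$$

*Each of these values occurs.*

Class (a) is the result of [1]. A first integral of (b) is contained in [2,5]. Class (c) is of Lotka–Volterra type in suitable variables, so its autonomous first integral falls under the classification [7], but we know of no earlier source for its explicit solution.

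With $W=6x^2$, Eq. (1.2) is Gambier's equation XXVIII without its $1/W$ term [8]. Hence PXXIV is not the only canonical equation reached by (1.1), contrary to what is stated in [1]. Our main contribution is the proof that the list is complete.

Section II introduces the factorization and the notion of solvability. Section III solves the four classes. Section IV finds the admissible values of $\kappa$. Section V excludes $\kappa_k$ with $k\ge3$ from the first part of the Theorem, and Section VI treats $\kappa_2=2/25$. Examples and conclusions follow in Sections VII and VIII.

## II. Factorization and exact solvability

### A. Factorization and scale transformations

Let $\alpha$ be a root of $3\alpha^2-A\alpha+E=0$ with $A\ne4\alpha$, and define

$$\beta=\frac{D-\dot\alpha-\alpha B}{A-4\alpha},\qquad \rho=\dot\beta-\beta^2+B\beta-C. \tag{2.1}$$

Then (1.1) is equivalent to

$$\dot x=z-\alpha x^3-\beta x,\qquad \dot z=[(3\alpha-A)x^2+\beta-B]z+\rho x. \tag{2.2}$$

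When $\rho=0$ this is a factorization into two first order operators. Subscripts 1 and 2 will distinguish the two roots.

Set $x=\lambda X(T)$ and $T=\varphi(t)$, with $\dot\varphi=A\lambda^2/A_0$ and $\ell=\dot\lambda/\lambda$. The ratio $\kappa$ is unchanged and $A$ becomes the constant $A_0$. The other coefficients become

$$\tilde B=\frac{S/A+4\ell}{\dot\varphi},\qquad \tilde C=\frac{\dot\ell+\ell^2+B\ell+C}{\dot\varphi^2},\qquad \tilde D=\frac{A_0(D/A+\ell)}{\dot\varphi}. \tag{2.3}$$

The choice $\ell=-\beta$ gives $\tilde\beta=0$. If $\kappa\neq1/16$, we may instead obtain $\tilde D=4\kappa A_0\tilde B$ by taking

$$\ell=\frac{4\kappa S-D}{(1-16\kappa)A}. \tag{2.4}$$

### B. Solvable and classical equations

Let $K$ be the field of meromorphic functions on a disc where the coefficients are holomorphic and $AE\ne0$. We shrink the disc whenever convenient. Thus every function of $t$ alone counts as known, as does the auxiliary function $f(t)$ in [1].

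The general solution generates the field $\mathcal F=K(x,y)$, with derivation

$$\mathcal D=\partial_t+y\,\partial_x-[(Ax^2+B)y+Cx+Dx^3+Ex^5]\,\partial_y .$$

A rational first integral is an element of $\mathcal F\setminus K$ annihilated by $\mathcal D$.

We say that (1.1) is *solvable* by quadratures and elliptic functions if $\mathcal F$ lies in a finite tower of differential fields over $K$ of the following kind. Each step adjoins a constant, or a solution of

$$\dot u=a,\qquad \dot u=au,\qquad\text{or}\qquad \dot u^2=a^2(4u^3-g_2u-g_3).$$

Here $a$ and the constants $g_2,g_3$ belong to the preceding field, and $g_2^3\ne27g_3^2$. Radicals are included in the second type.

The general solution is *classical* [9] if we also allow arbitrary algebraic and strongly normal extensions. The latter include solving linear equations of any order. Both notions are invariant under scale transformations.

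We use three standard facts [10].

- **(K1)** Constants that are algebraically dependent over a differential field are dependent over its field of constants.
- **(K2)** If $N/L$ is a transcendental step of a classical tower and $N'$ is a copy of $N$ over $L$, then $N\subset N'(c)$ for a finite set $c$ of constants.
- **(K3)** Suppose that $L$ has algebraically closed constants and that a step $N/L$ of a solvable tower adds no constants. Then its differential Galois group is commutative, so the algebraic closure of $L$ in $N$ is abelian over $L$.

## III. General solutions of the four classes

### A. The factorizable family

In class (a), the solution of [1] can be written as

$$x=\frac{u}{\sqrt{c+\frac12\int Au^2\,dt}},\qquad \ddot u+B\dot u+Cu=0 .$$

### B. The ratios $\kappa_k$

Let $\kappa=\kappa_k$ with $k\ge2$. Normalize $A=6k-2$ and take $\alpha=k$. We introduce

$$x=\xi\,\Phi^{-k/2},\qquad z=\zeta\,\Phi^{1-3k/2},\qquad \dot\Phi=2x^2\Phi,\qquad dt=\Phi^{k-1}d\sigma .$$

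System (2.2) becomes the vector field $\mathcal V=d/d\sigma$ given by

$$\mathcal V=\Phi^{k-1}\partial_t+2\xi^2\partial_\Phi+(\zeta-\beta\Phi^{k-1}\xi)\partial_\xi+[(\beta-B)\Phi^{k-1}\zeta+\rho\,\Phi^{2k-2}\xi]\partial_\zeta . \tag{3.1}$$

If $B=C=D=0$, then $\beta=\rho=0$, and we may take $\zeta=1$ and $\xi=\sigma$. This gives

$$x=\sigma\left(c+\tfrac23\sigma^3\right)^{-k/2},\qquad t-t_0=\int_0^\sigma\left(c+\tfrac23s^3\right)^{k-1}ds. \tag{3.2}$$

The general solution is algebraic, so every value (1.3) occurs. For $k=2$ the second relation is the quartic $t-t_0=c\sigma+\sigma^4/6$. This solves (b) by radicals.

### C. An isolated oscillator

Equation (c) factors as

$$\dot x=z-2x^3+2x,\qquad \dot z=(1-9x^2)z. \tag{3.3}$$

Its general solution is

$$x=\frac{v(c+v)}{1+cv^3},\qquad (c+v)^4=e^{4(t-t_0)}(1-v^4). \tag{3.4}$$

Indeed, the quartic gives $\dot v=(c+v)(1-v^4)/(1+cv^3)$. The first equation of (3.3) then yields

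$$z=\frac{c\,(c+v)(1-v^4)^2}{(1+cv^3)^3},$$

whose logarithmic derivative is $1-9x^2$.

### D. The elliptic family

For any $q(t)$, Eq. (1.2) factors as

$$\dot x=z-3x^3+\tfrac32qx,\qquad \dot z=(3x^2-\tfrac12q)z .$$

The product $U=xz$ satisfies $\dot U=z^2+qU$ and $\ddot U=6U^2+12pU$. Hence $V=U+p$ obeys

$$\ddot V=6V^2+g(t),\qquad g=\ddot p-6p^2 . \tag{3.5}$$

In class (d) the function $g$ is constant, and therefore

$$x^2=\frac{U^2}{\dot U-qU},\qquad U=\wp(t-t_0;\,-2g,\,g_3)-p, \tag{3.6}$$

with $t_0$ and $g_3$ arbitrary.

## IV. First integrals and Painlevé's approach

In this section we assume only that the general solution is classical.

### A. Existence of first integrals

We start with an argument familiar from irreducibility theory [9]. Let $F$ be a differential field, transcendental over $L$ and contained in a classical tower $L=L_0\subset L_1\subset\cdots$. Take the last $i$ for which $F$ and $L_i$ are algebraically independent over $L$. Let $L'$ be a copy of $L_{i+1}$ over $L_i$, independent of $FL_{i+1}$.

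Then $F$ is independent of $L'$. By (K2), it is not independent of $L'(c)$ for some constants $c$. Thus $c$ satisfies more algebraic relations over $FL'$ than over $L'$. By (K1), $FL'$ contains a constant $J$ that is transcendental over $L'$.

Apply this first to $\mathcal F/K$. By Seidenberg's embedding theorem [11], the finitely many coefficients of $J$ can be realized as meromorphic functions on a smaller disc. Hence:

**(i)** Equation (1.1) has a rational first integral $H$.

Next let $L$ be the algebraic closure of $K(H)$, and let $F=\mathcal FL$. Take $n$ independent copies $F_1,\dots,F_n$ over $L'$, with $n$ larger than the transcendence degree of $L'/L$. The corresponding constants $J_1,\dots,J_n$ are independent over $L$, but dependent over $F_1\cdots F_n$. By (K1), this last field has a constant outside $L$. Hence:

**(ii)** There is a nonconstant first integral of $n$ solutions lying on the same generic level curve $H=h$. It is rational in the $n$ points, with coefficients algebraic over $K(h)$.

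### B. Expansions at infinity

We use Puiseux series, as Demina does in the autonomous case [4]. The integral $H$ depends on $y$, and each branch $y=Y(x,t)$ of $H=h$ satisfies

$$Y_t+YY_x+(Ax^2+B)Y+Cx+Dx^3+Ex^5=0. \tag{4.1}$$

At $x=\infty$ the only possible leading term is $-\alpha x^3$. For rational $j>0$, the coefficient of $x^{3-2j}$ first enters (4.1) multiplied by

$$2\alpha(j-r),\qquad r=3-\frac{A}{2\alpha}.$$

If $r$ were not a positive rational constant, all coefficients of $Y$ would be algebraic over $K$. Then so would $h=H(x,Y)$, which is impossible.

Consequently $\kappa$ is constant, and the numbers $a_i=1/r_i$ are rational and nonzero. They are distinct because $A\neq0$, and they satisfy

$$a_1+a_2=\frac23,\qquad \kappa=-\frac{a_1a_2}{3(a_1-a_2)^2}.$$

We order them so that $a_1>a_2$. An integer value $a_1=k\ge2$ corresponds to $\kappa_k$.

If $a_1=1$, then $\kappa=1/16$ and $r_2=-3$, so every branch has $\alpha=A/4$. The compatibility condition at $j=1$ is $D=\dot\alpha+\alpha B$. This is class (a).

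### C. The admissible ratios

Suppose that $a_1$ is not an integer. We apply an algebraic form of Painlevé's $\alpha$-method.

Make $A$ constant and give $x,y$ the weights $1,3$. The leading part of $\mathcal D$ is

$$\mathcal D_0=y\partial_x-(Ax^2y+Ex^5)\partial_y .$$

It raises weights by two, while the remaining terms do not raise them.

The polynomials $\hat z_i=y+\alpha_ix^3$ satisfy $\mathcal D_0\hat z_1=-3\alpha_2x^2\hat z_1$ and $\mathcal D_0\hat z_2=-3\alpha_1x^2\hat z_2$. Up to factors in $K$, the homogeneous rational first integrals of $\mathcal D_0$ are therefore the powers of $H_0=\hat z_1^{n_1}\hat z_2^{n_2}$. Here $n_1>0$, and $n_1/n_2=a_1/a_2$ in lowest terms.

On a level curve of $H_0$, put $s=\hat z_1/(\hat z_1-\hat z_2)$. The time $\tau$ of $\mathcal D_0$ satisfies

$$d\tau=\mathrm{const}\cdot s^{a_1-1}(1-s)^{a_2-1}ds. \tag{4.2}$$

This form has no algebraic primitive. If $a_2$ is a negative integer, it has a nonzero residue at $s=1$. Otherwise a primitive could be taken of the form $s^{a_1}(1-s)^{a_2}R(s)$ with $R$ rational. Comparing exponents shows that $R$ would have no finite pole and would vanish at infinity. In particular, $\mathcal D_0f=1$ has no rational solution.

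Suppose that the leading part of $H$ is a function $\gamma(t)$. If $\dot\gamma\ne0$, the leading part $f$ of $H-\gamma$ has weight $-1$ or $-2$. Weight $-1$ would give $\mathcal D_0f=0$, although the weights of first integrals are multiples of three. Weight $-2$ would give $\mathcal D_0f=-\dot\gamma$. So $\gamma$ is constant and can be subtracted. After inverting $H$ if necessary,

$$H=\gamma(t)H_0^j+\text{lower weights},\qquad j>0. \tag{4.3}$$

Let $N$ be the weight of $H$. In (ii), put $h=\epsilon^{-N}$ and $x_i=\xi_i/\epsilon$. Choose the branch $y_i=\epsilon^{-3}(\eta_i+o(1))$, where $\gamma H_0^j(\xi_i,\eta_i)=1$.

Expand the integral of (ii) in fractional powers of $\epsilon$, and let $I$ be the first coefficient that depends on the $\xi_i$. Then $\sum\eta_i\,\partial I/\partial\xi_i$ depends only on $t$. By doubling $n$ and subtracting two copies of $I$, we may assume that this sum vanishes.

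Freeze $t$ and let $\xi(\tau)$ solve $d\xi/d\tau=\eta$. The algebraic expression

$$I\big(\xi(\tau+u),\xi(\tau_2+u),\dots,\xi(\tau_n+u)\big)$$

is independent of $u$, and we may suppose that $I$ depends on its first argument. Fixing $u$ and the $\tau_i$ shows that translates of $\xi$ are algebraic functions of $\xi$. Letting $u$ vary then shows that $\xi(\tau+u)$ is algebraic in $\xi(\tau)$ and $\xi(u)$.

By Weierstrass's theorem [12], a function with an algebraic addition theorem is algebraic in $\tau$, in an exponential $e^{c\tau}$, or in a function $\wp(\tau)$. The first case has been excluded. The second is impossible because (4.2) has no simple poles on its Riemann surface.

In the third case (4.2) is holomorphic, so $a_2>0$, and its periods span a plane over $\mathbb Q$. This plane is stable under multiplication by $e^{2\pi ia_1}$ and $e^{2\pi ia_2}$, whose product is $e^{4\pi i/3}$. Hence $6a_i\in\mathbb Z$. This leaves only $(a_1,a_2)=(\frac12,\frac16)$, that is, $\kappa=-1/4$.

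### D. The ratio $-1/4$

By (2.4) we may take $A=6$, $B=-q$ and $D=6q$. Then $\alpha_1=3$ and $\beta_1=-3q/2$.

By (4.3), the curve $H=h$ has a branch with leading term $-3x^3$. Writing this branch as $z=Z(x,t)$, we get

$$Z_t+\left(Z-3x^3+\tfrac32qx\right)Z_x=\left(3x^2-\tfrac12q\right)Z+\rho x .$$

A leading term $cx^e$ with $e<3$ contributes $-3(e+1)cx^{e+2}$. This forces $e\le-1$ and then $\rho=0$. Thus the equation has the form (1.2).

The functions that are even under $(x,z)\to(-x,-z)$ form the field $K(V,\dot V)$. Taking symmetric functions of $H$ shows that (3.5) has a rational first integral.

Give $V,\dot V$ the weights $2,3$, and put $\mathcal E=\dot V^2-4V^3-2gV$, so that $\dot{\mathcal E}=-2\dot gV$. As in (4.3), we can write the integral as $\gamma(t)\mathcal E^j(1+f)$, with $j\neq0$ and $f$ of negative weight. Then

$$\frac{\dot f}{1+f}=-\frac{\dot\gamma}{\gamma}+\frac{2j\dot gV}{\mathcal E}.$$

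The leading flow is $V''=6V^2$. It raises weights by one, and its homogeneous first integrals have weights divisible by six. If $\dot\gamma\ne0$, the leading part of $f$ gives an elliptic primitive of $1$. If $\dot\gamma=0$ and $\dot g\ne0$, it has weight $-5$ and gives an elliptic primitive of $\wp$. Neither exists. Hence $\dot g=0$, which is class (d).

This proves the second part of the Theorem.

## V. Movable branch points

From now on the equation is solvable and $\kappa=\kappa_k$ with $k\ge2$. We use monodromy as an obstruction, in the spirit of Khovanskii's topological Galois theory [13].

Suppose that the general solution is algebraic over a differential field $\mathcal L\supset K$. Compose the solvable tower with $\mathcal L$, and adjoin at the start the algebraic closure of all the constants involved. By (K3), each step replaces the Galois group of the solution by a normal subgroup with abelian quotient. The last subgroup fixes the solution. Hence some derived subgroup of the initial group fixes the solution and, being normal, all its conjugates. We conclude:

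**(iii)** Once the algebraic constants are adjoined to $\mathcal L$, the Galois group of the solution is solvable.

Consider the trajectory of (3.1) through $(t,\xi,\zeta,\Phi)=(t_0,0,1,c)$. For $c=0$, the function $t(\sigma)-t_0$ vanishes to order $3k-2$. For small $c\ne0$ it therefore defines a covering, with $3k-2$ sheets, of a disc around $t_0$.

After rescaling $\sigma$ by $c^{1/3}$, the trajectory tends to (3.2) as $c\to0$. So the covering has three ramification points, the zeros of $\Phi$. Each has index $k$, and they lie over distinct values of $t$.

The monodromy group is thus transitive on $3k-2$ letters and generated by three $k$-cycles. These can be ordered so that each meets the union of the preceding ones in exactly one letter. Two cycles with one common letter have a 3-cycle as commutator, and its conjugates generate the alternating group on their union. Adding the third cycle in the same way, we see that the group contains $A_{3k-2}$. For $k=2$ it is $S_4$.

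This group is primitive, so the branches of $x^2$ are all distinct or all equal. If they were equal, $z/x=\zeta/(\xi\Phi^{k-1})$ would be single-valued. But this function has a pole of order $k-1$ at a point of ramification index $k$. Hence the branches are distinct.

Now take for $\mathcal L$ the meromorphic functions of $(t,t_0,c)$, with $(t_0,c)$ in a small polydisc. Loops in $t$ do not affect algebraic constants, so (iii) requires $A_{3k-2}$ to be solvable. Therefore $k=2$.

## VI. The ratio $2/25$

Here $x=\xi/\Phi$, $z=\zeta/\Phi^2$ and $\mathcal D=\mathcal V/\Phi$. We give $\xi,\Phi,\zeta$ the degrees $1,1,2$ and regard them as weighted projective coordinates. The line at infinity is $\Phi=0$, and $O$ denotes its point $\xi=0$.

Polynomials will be homogeneous, with coefficients in $K$. Parity refers to the symmetry $(\xi,\zeta)\to(-\xi,-\zeta)$. Statements at a fixed time are meant for generic $t$.

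Near any point at infinity, $\mathcal V$ is holomorphic and nonzero, so it has three local first integrals $u$. The map $\pi=(t,u)$ is finite:

- Where $\xi\ne0$, its fibres are *pairs*, exchanged by an involution with $\Phi\mapsto-\Phi+O(\Phi^2)$.
- Near $O$, its fibres are the *clusters* of four points found in Section V.

Call a function *unbranched* if it is constant on pairs. By analytic continuation, it suffices to check this near one point. Since the monodromy of a cluster is $S_4$, an unbranched function is also constant on clusters. It is therefore locally a function of $\pi$. First integrals are unbranched.

### A. Polynomial first integrals

The integral in (ii) is unbranched in its first argument. To see this, continue the first solution around one of its branch points while the other solutions remain regular.

Replace the other arguments by points algebraic over $K(H)$, and take symmetric functions of the conjugates. This gives an unbranched rational function independent of $H$. Symmetrizing in the sign, we obtain two independent even unbranched rational functions.

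Let $P/Q$ be one of them, in lowest terms. After a Möbius transformation, $\Phi$ divides neither $P$ nor $Q$. Both polynomials have definite parity. Near each point at infinity we can write $P=e^\theta\,(\tilde P\circ\pi)$, with $\theta$ and $\tilde P$ holomorphic.

Suppose that $\mathcal D^j\theta$ is holomorphic in every such chart. Then

$$\Phi\,\mathcal D^{j+1}\log P=\mathcal V\mathcal D^j\theta+\Phi\,(\partial_t^{j+1}\log\tilde P)\circ\pi .$$

The left side is rational, even and of degree one. Its restriction to $\Phi=0$ is holomorphic for $(\xi,\zeta)\ne0$, so it is a multiple of $\xi$. Being even, it vanishes. Hence $\mathcal D^{j+1}\theta$ is holomorphic as well.

By induction, all the $\mathcal D^jP$ are polynomials of the same degree as $P$. The polynomials of a given degree with this property form a finite-dimensional $K$-space, stable under $\mathcal D$. It is cut out by successive linear conditions over the differential field generated by the coefficients of (1.1). Solving a linear differential system over that field provides a basis of first integrals.

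The same applies to $Q$. There are therefore two independent rational first integrals and three independent polynomial ones.

### B. A distinguished invariant curve

Let $F_1,F_2,F_3$ be independent polynomial first integrals. The form $dF_1\wedge dF_2\wedge dF_3$ is a multiple of the contraction of $\mathcal V$ with the volume form. Since $\operatorname{div}\mathcal V=-B\Phi$, the expression

$$J=\frac{e^{-\int B}}{\Phi}\,\frac{\partial(F_1,F_2,F_3)}{\partial(\xi,\zeta,\Phi)} \tag{6.1}$$

is a polynomial first integral, of degree $\sum\deg F_i-5$. One of $F_1,F_2,F_3,J$ has odd degree and therefore vanishes at $O$. Let $G$ be an irreducible factor of it that vanishes there.

Near $O$, take as local first integrals the values $(t_0,\zeta_0,\Phi_0)$ at the point of the trajectory where $\xi=0$. Put $s=\xi^4/\zeta^2$. Integrating (3.1) to leading order gives, on $\Phi=0$,

$$t_0=t+\tfrac12s+O(s^2),\qquad \Phi_0=-\frac{2\xi^3}{3\zeta}\,(1+O(s)). \tag{6.2}$$

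The invariant set $G=0$ coincides near $O$ with $\Phi_0=0$. So $G$ is the only irreducible invariant polynomial that vanishes at $O$, and it has definite parity. Its cofactor $\mathcal VG/G$ is even and of degree one, hence a multiple of $\Phi$. After multiplication by a function of $t$, $G$ is a first integral.

Where $\xi\neq0$, the field $\mathcal V$ is transversal to $\Phi=0$. At those points, irreducible invariant polynomials have simple zeros, and distinct ones have no common zero. Together with (6.2), this gives

$$G|_{\Phi=0}\propto\xi^3\zeta^e\prod_{j=1}^n(\zeta^2-C_j\xi^4),\qquad e\in\{0,1\}, \tag{6.3}$$

with distinct nonzero $C_j(t)$.

The dimension of the space of even polynomial first integrals grows quadratically along suitable degrees. The number of possible orders of divisibility by $G$ grows only linearly. Hence there is an even quotient $I_1=P_1/P_2$ of polynomial first integrals, with $G\nmid P_2$, that is nonconstant on $G=0$. Define also

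$$I_2=G^m/P_2^{\,2\deg G},\qquad m=2\deg P_2 .$$

By Lüroth's theorem, the restrictions of $I_1$ and $I_2$ to $\Phi=0$ generate a field $K(\psi(s))$. We claim that $\psi$ has degree one.

Near $O$, the function $I_1$ is a power series in $t_0$ and $\Phi_0^4/\zeta_0^2=O(s^3)$, and it is nonconstant on $\Phi_0=0$. By (6.2), $\psi$ is unramified at $s=0$.

At this point $I_2$ vanishes to order $3m/4$. At any other point of the same fibre of $\psi$, its order would be an integer multiple of $3m/4$. But by (6.3) its other zeros have order $m$ or $m/2$. This proves the claim. Thus $I_1$ and $I_2$ separate generic points at infinity, up to sign.

### C. Blocks of four branches

The even rational functions form a finite extension of $K(I_1,I_2)$. Its Galois group $\Gamma$ acts on a generic fibre of $(I_1,I_2)$, with points taken up to sign. By (iii), the normal subgroup $\Gamma_0$ that fixes the algebraic constants is solvable.

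Take the values of $I_1,I_2$ on a solution that reaches a generic point at infinity at time $t_1$. All points of the corresponding fibre move along solutions. As $t\to t_1$, each tends either to a finite point, where it is holomorphic, or to infinity. By the separation just proved, only one pair tends to infinity. A loop around $t_1$ is therefore a transposition in $\Gamma_0$.

The conjugates of this transposition in $\Gamma$ generate a product of symmetric groups inside $\Gamma_0$. We call its orbits *blocks*. By solvability, a block has at most four points. Every pair lies in a block, and hence so does every cluster. So the blocks have exactly four points, and the clusters are blocks.

The mean of $xz$ over a block is an unbranched rational function. The map

$$(\xi,\zeta,\Phi)\mapsto(-i\xi,\zeta,i\Phi)$$

represents the sign change and rotates the trajectory through $O$ by a quarter turn. Thus the four points of a cluster coincide, up to sign, on $G=0$. The mean therefore equals $xz$ on this irreducible curve.

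If $n>0$ in (6.3), the curve contains pairs near $\zeta^2=C_1\xi^4$. On such a pair, $xz=\xi\zeta/\Phi^3$ has opposite leading terms, while the mean takes equal values. Hence $n=0$, and $G$ has degree three or five.

### D. Exclusion of degree five

Use (2.4) with $A_0=3$, which differs from $A_0=10$ by a constant rescaling of $x$. The two factorization variables are

$$z_1=y+\tfrac35(x^3+Bx),\qquad z_2=y+\tfrac25(x^3+Bx).$$

If $e=1$, then $G$ is even and quadratic in $y$. By (4.1), its two branches are $z_i=O(1/x)$. In affine coordinates we may therefore write

$$G=25z_1z_2-\mu x^2-\nu,\qquad (\mu,\nu)\neq(0,0).$$

The $y^2$ terms show that $\mathcal DG=-(3x^2+B)G$. Substitute $x^3+Bx=5(z_1-z_2)$ and $y=3z_2-2z_1$, and compare the coefficients of $xz_2$, $xz_1$, $x^2$ and $1$. The first two give $\rho_1=-9\mu/25$ and $\rho_2=11\mu/25$. Since $\rho_1-\rho_2=\dot B/5$, we obtain

$$\dot B=-4\mu,\qquad \dot\mu=2B\mu-3\nu,\qquad \dot\nu=-B\nu,\qquad C=\frac{6B^2-51\mu}{25}. \tag{6.4}$$

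On $G=0$, the function $w=x^2$ satisfies

$$\dot w=-w(w+B)\pm\tfrac15\sqrt{w^2(w+B)^2+4\mu w^2+4\nu w}. \tag{6.5}$$

This equation is regular in the variable $1/w$ at the poles of $w$.

Put $p=(B^2+4\mu)/12$. Then (6.4) gives $\dot p=-\nu$, $\dddot p=12p\dot p$ and $\dot B=B^2-12p$. There are two cases.

- If $\nu\ne0$, then $p$ is a possibly degenerate Weierstrass function and $B=-\ddot p/\dot p$. The derivative $\dot p$ has a simple zero unless $p=(t-t_*)^{-2}$.
- If $\nu=0$, then $B$ is a nonconstant solution of a Riccati equation with constant coefficients.

In both cases the coefficients are meromorphic in $\mathbb C$. After a translation, either $B$ has a simple pole with residue $-1$ at $t=0$, or $B=3/t$.

Rescale $t\to\epsilon t$ and $x\to\epsilon^{-1/2}x$, and let $\epsilon\to0$. The limit equation has $B=-1/t$ or $B=3/t$. Put $l_1=\frac45t-c$ and $l_2=\frac65t+c$, with $c\neq0$. Equation (6.5) then has the respective solutions

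$$w=\frac1{l_1}+\frac1{l_2},\qquad w=\frac1{l_1}+\frac1{l_2}-\frac2t .$$

Join the two poles $l_i=0$ by an arc that avoids $t=0$, and take a Pochhammer contour close to this arc. Let $M_\epsilon$ be the map on initial data defined by continuation along the contour.

For small $\epsilon>0$, the regularity of (6.5) shows that $M_\epsilon$ fixes the nearby points of $G=0$. Its Jacobian there is $\exp[-\oint(3w+B)dt]=1$.

The first integrals of Section VI A come from a linear system with coefficients meromorphic in $\mathbb C$. They are therefore single-valued near the arc. So $M_\epsilon$ preserves two independent rational functions, and it has finite order. A germ of finite order that fixes a curve pointwise and has Jacobian one is the identity. Passing to the limit, $M_0$ is the identity.

On the other hand, the variational equation of the limit solution has the solution $\partial x/\partial c$. A second solution is obtained by multiplying it by

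$$\int e^{-\int(3w+B)}\left(\frac{\partial x}{\partial c}\right)^{-2}dt .$$

Up to constants, the integrands in the two cases are

$$l_1^{-3/4}l_2^{1/2}(l_2-l_1)^{-2}\qquad\text{and}\qquad l_1^{-3/4}l_2^{1/2}.$$

Integration by parts turns the first into a nonzero multiple of $l_1^{-7/4}l_2^{-1/2}$. The contour integrals are thus nonzero multiples of the beta values $\mathrm B(-\frac34,\frac12)$ and $\mathrm B(\frac14,\frac32)$. Neither vanishes, so $M_0$ is not the identity. This contradiction excludes degree five.

### E. Degree three

Now $G$ is odd and linear in $y$. By (4.1) it is proportional to $z_2$, where $\alpha_2=2A/15$. Hence $\rho_2=0$.

Apply (6.1) to $G$ and two even first integrals of even degree. The result $J$ is odd and has even degree, so $J^3/G^{\deg J}$ is an odd rational first integral. Its square is constant on blocks. We can therefore choose the signs of the four points of a block so that this integral takes the same value on all of them.

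The sum of $x$ over these four points is an odd rational function of any one of them. Points close to infinity occur in complete pairs or clusters. Since $x=\xi/(dt/d\sigma)$, each such group contributes

$$\frac1{2\pi i}\oint\frac{\xi\,d\sigma}{t(\sigma)-t},$$

which is locally bounded. By compactness the sum is bounded, hence constant, and by parity it is zero. Thus **the four branches of $x$ in a cluster add up to zero**.

To use this identity, normalize $A=15/4$ and $\beta_2=0$, so that

$$\dot x=z-\tfrac12x^3,\qquad \dot z=-\left(\tfrac94x^2+B\right)z. \tag{6.6}$$

Write $x=u/\sqrt\Psi$ with $\dot\Psi=u^2$, and put $\omega=e^{-\int B}$. Then $\dot u=\epsilon\,\omega\,\Psi^{-7/4}$ for a constant $\epsilon$. With $\tau=t-t_0$, expand around the trajectory through $O$:

$$\Psi=\tau+2\epsilon\chi+\epsilon^2\Psi_2+\cdots,\qquad u=1+\epsilon\dot\chi+\epsilon^2u_2+\cdots .$$

The coefficients satisfy

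$$\ddot\chi=\omega\tau^{-7/4},\qquad \dot u_2=-\frac{7\chi\ddot\chi}{2\tau},\qquad \dot\Psi_2=2u_2+\dot\chi^2 .$$

We integrate these equations termwise, without additive constants. The branches of the cluster are obtained by going four times around a small circle centred at $t_0$.

The terms of $x$ of orders $1$ and $\epsilon$ cancel in the sum. The term of order $\epsilon^2$ is the single-valued function $\tau^{-1/2}\Theta$, where

$$\Theta=u_2-\frac{\chi\dot\chi}{\tau}-\frac{\Psi_2}{2\tau}+\frac{3\chi^2}{2\tau^2}.$$

So $\Theta=0$. Differentiating $2\tau\Theta$, we get

$$3\chi\ddot\chi+(\dot\chi-\chi/\tau)^2=0. \tag{6.7}$$

Here $\chi=\tau^{1/4}(q_0+q_1\tau+q_2\tau^2+\cdots)$, with

$$q_0=-\tfrac{16}3\omega(t_0),\qquad q_1=\tfrac{16}5\dot\omega(t_0),\qquad q_2=\tfrac8{45}\ddot\omega(t_0).$$

The coefficient of $\tau^{1/2}$ in (6.7) is $6q_0q_2+q_1^2$. Since $t_0$ is arbitrary, $5\omega\ddot\omega=9\dot\omega^2$. Equivalently,

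$$\dot B=-\tfrac45B^2. \tag{6.8}$$

The solution $B=0$ gives class (b). Otherwise $B=5/(4t)$ after a translation. The change $x=t^{-1/2}X$, $T=\frac14\log t$ then takes (6.6) into (3.3), which is class (c). This completes the proof of the Theorem. ∎

By (2.3), these two classes can be recognized directly from the coefficients of (1.1). Put

$$\beta=\frac{15D-2S}{7A},\qquad b=\frac SA-4\beta .$$

The conditions are

$$E=\frac{2A^2}{25},\qquad C=\dot\beta-\beta^2+B\beta,\qquad \dot b+\Big(2\beta-\frac{\dot A}A\Big)b+\frac45b^2=0. \tag{6.9}$$

Class (b) corresponds to $b=0$. If $b\ne0$, the general solution is $x=\sqrt{3b/A}\;X\big(\frac15\int b\,dt\big)$, with $X$ given by (3.4).

## VII. Examples

### A. Example 1

Let all the coefficients be constant. For $\kappa=2/25$, conditions (6.9) give $\beta=B/4$ or $\beta=2B/3$.

For $\kappa=-1/4$, the quantity $\ell$ in (2.4) is constant, and $\rho=0$ fixes $C$. If $\ell=0$, then $q$ is constant and (d) holds. Otherwise $q=m/T$ with $m=-2-B/(2\ell)$, and (d) requires $m\in\{0,1,4,-3\}$.

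The complete list of solvable autonomous equations is therefore:

| $E/A^2$ | $D$ | $C$ |
|---|---|---|
| $1/16$ | $AB/4$ | arbitrary |
| $2/25$ | $AB/4$ | $3B^2/16$ |
| $2/25$ | $4AB/9$ | $2B^2/9$ |
| $-1/4$ | $d\,AB$, with $d\in\{\frac14,-\frac16,-\frac7{12},-1,-\frac72\}$ | $(\frac14-d^2)B^2$ |

### B. Example 2

Equation (c) describes van der Pol damping in the triple-well potential $x^2-5x^4+3x^6$. For real $|c|<1$, the parameter $v$ in (3.4) increases from $-c$ to $1$ as $t$ runs over the real line. The solution is a bounded kink from $x=0$ to $x=1$, and it changes sign once if $0<c<1$.

For $c=0$ it reduces to $x=(1+e^{-4(t-t_0)})^{-1/2}$. This is the particular solution supplied by the first order factor $z=0$.

### C. Example 3

Taking $q=\tanh t$ in (1.2) gives $p=1/12$ and the equation

$$\ddot x+(6x^2-\tanh t)\dot x-\tfrac34(2-\tanh^2t)\,x+6\tanh t\;x^3-9x^5=0 .$$

Its general solution is (3.6) with $U=\wp(t-t_0;\frac1{12},g_3)-\frac1{12}$.

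## VIII. Conclusion

The extended DVDP equation is solvable by quadratures and elliptic functions exactly in the classes (a)–(d). Up to scale transformations, the family of [1] is the only one that contains an arbitrary function. Classes (b) and (c) have movable branch points even for $x^2$, so they cannot be found by requiring the Painlevé property of $x^2$.

The Theorem concerns explicit solutions $x(t)$, and it does not exclude integration in implicit form. If arbitrary algebraic functions are admitted, we have determined the possible ratios $E/A^2$ and given a solved equation for each. We have not classified all such equations at the ratios (1.3).
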